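\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\wid}{width}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sign}{sign}
\newcommand{\step}[2]{\medskip\noindent$\bullet$ \textsc{Step #1.} \textit{#2.}}

\begin{document}
\title{\bf Total Variation Flow in two dimensions:\\ uniqueness of the extinction profile}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
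\noindent Let $u$ solve the Total Variation Flow (TVF) $u_t=\dv(Du/|Du|)$ in the plane, and let $T$ be its extinction time. We prove that $u(t)/(T-t)$ converges as $t\to T$, with no need for subsequences, for every initial datum in $L^2$. In higher dimension we show that all extinction profiles of a bounded, compactly supported solution are equimeasurable, and that up to dimension seven they coincide if their distribution has no absolutely continuous part.
\end{abstract}

\section{Introduction}

Solutions of the Total Variation Flow
\begin{equation}\label{TVF}
\partial_tu=\dv\left(\frac{Du}{|Du|}\right)
\end{equation}
with bounded, compactly supported data vanish at a finite time $T$. The limit points of $u(t)/(T-t)$ as $t\to T$ are called \emph{extinction profiles}. In one dimension, Bonforte and Figalli \cite{BF} proved that a nonnegative, compactly supported $BV$ datum has exactly one profile, namely $2\chi_{[a,b]}/(b-a)$, where $[a,b]$ is the convex hull of its support. They also showed that the convergence has no universal rate. Bungert, Burger, Chambolle and Novaga \cite{BBCN} later extended this analysis to the flows whose velocity is at each time an eigenfunction. This class contains the one-dimensional TVF with data of either sign.

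Much less is known in several dimensions. Andreu, Caselles, D\'iaz and Maz\'on \cite{ACDM} proved that $u(t)/(T-t)$ converges \emph{along a sequence of times} to a solution of
\begin{equation}\label{eig}
-\dv\left(\frac{DW}{|DW|}\right)=W;
\end{equation}
see \cite{BBCN,BB} for abstract versions and \cite{ACM,GKL} for the general theory. Equation \eqref{eig} has a great many solutions already in the plane \cite{BCN,BCN2}, and they are not isolated. To our knowledge, convergence of the whole family was available only for special data with explicit evolution, as in \cite{BCN,ACC}, or under additional conditions that single out the limit \cite{BB}.

We settle this question in dimension two. \emph{For every $u_0\in L^2(\R^2)\setminus\{0\}$, the limit of $u(t)/(T-t)$ exists}; no sign, symmetry, boundedness or support condition is required. The same holds for the Dirichlet problem in a simply connected $C^2$ domain. In dimension $n\ge3$ our results are partial, and uniqueness for general data remains open.

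\medskip\noindent\textbf{Plan of the paper.}

\noindent$\bullet$ Section \ref{s2} studies the level sets of the rescaled solution. Their measure converges, and their motion is asymptotically reversible. This gives curvature bounds for the region that they sweep (Lemma \ref{pairs}).

\noindent$\bullet$ Section \ref{s3} treats the plane. A level curve of height $c$ which does not converge must become a circle of radius $1/c$ (Proposition \ref{circles}). To stop the circle from drifting, we prove a maximum principle for the centres of its tangent circles in the time-discretized flow, and apply it along levels selected backwards in time. The main result is Theorem \ref{main}. Subsection \ref{rates} shows that it admits no rate.

\noindent$\bullet$ Section \ref{s4} contains the results in higher dimension (Theorem \ref{high}).

\medskip
Comparison with a family of stationary solutions, here circles, is the classical route to convergence for one-dimensional parabolic equations, due to Zelenyak \cite{Ze} and Matano \cite{Mat}. The level-set reading of the implicit scheme comes from \cite{ATW,Ch}, and our selection of levels is modelled on Ekeland's principle \cite{Ek}.

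\section{Level sets of the TVF near the extinction time}\label{s2}

\subsection{Notation and basic facts about sets of bounded mean curvature}

We write $P(G)$ for the perimeter in $\R^n$ of a set of finite measure, and $\F_c(G)=P(G)-c|G|$. Recall that
\begin{equation}\label{submod}
\F_c(G\cup H)+\F_c(G\cap H)\le\F_c(G)+\F_c(H).
\end{equation}
The outer normal is $\nu$, and $d(G,H)$ is the Hausdorff distance between $\partial G$ and $\partial H$. The mean curvature $\kappa$ (the sum of the principal curvatures) is positive for balls, and is taken in the sense of distributions for Lipschitz graphs. For a planar subgraph, $\kappa[g]=-(\phi(g'))'$ with $\phi(q)=q/\sqrt{1+q^2}$. If $\kappa[g]\le\kappa[h]$, then $\phi(g')-\phi(h')$ is nondecreasing. Hence
\begin{equation}\label{MP}
\kappa[g]\le\kappa[h]\text{ on an interval and }g\le h\text{ at its ends}\quad\Longrightarrow\quad g\le h .
\end{equation}

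Fix $\Lambda>0$. We call $E$ \emph{admissible} if $|E|\le\Lambda$ and $P(E)\le P(G)+\Lambda|E\triangle G|$ for all $G$. Let $n\le7$. By the regularity theory for almost minimizers of the perimeter (\cite{Ta}, \cite[Part III]{Mag}), admissible sets have $C^{1,\alpha}$ boundary, they form a compact class for local $L^1$ convergence, and this convergence implies local $C^1$ convergence of the boundaries. The class is translation invariant, so we have the following uniform statements.
\begin{itemize}
\item[(R1)] In a neighbourhood of fixed size of each boundary point, an admissible set is the subgraph of a $C^1$ function with small slope. Its boundary has a bounded number of components, of bounded diameter, at mutual distance bounded below.
\item[(R2)] If $E,E'$ are admissible and $|E\triangle E'|$ is small, the components of their boundaries correspond one to one and are close in $C^1$.
\end{itemize}
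For $n=2$ the components are $C^{1,1}$ Jordan curves with $|\kappa|\le\Lambda$.

\subsection{The setting}

We work with $u_0\not\equiv0$ in one of two situations:
\begin{itemize}
\item[(A)] $n=2$, $\Omega$ is $\R^2$ or a bounded simply connected $C^2$ domain, and $u_0\in L^2(\Omega)$;
\item[(B)] $n\ge3$, $\Omega=\R^n$, and $u_0$ is bounded with compact support.
\end{itemize}
Functions are extended by zero outside $\Omega$, and $J(f)=|Df|(\R^n)$ on $L^2(\Omega)$. The solution of \eqref{TVF} is the gradient flow of $J$, and \eqref{eig} means $W\in\partial J(W)$. We have $p\in\partial J(f)$ if and only if $\int pg\le J(g)$ for all $g$, with equality for $g=f$. By the coarea formula (see \cite[Proposition 3]{CDPP}) this gives
\begin{equation}\label{calib}
\Big|\int_Gp\,\Big|\le P(G)\quad\text{for }G\subset\Omega,\qquad \int_{\{f>c\}}p=P(\{f>c\})\quad\text{for all }c>0,
\end{equation}
and likewise for $-f,-p$. In particular $\int pf_k=J(f_k)$ for $f_k=\sign(f)(|f|-k)_+$ and $k\ge0$. Moreover $\{f>c\}$ minimizes $P(G)-\int_Gp$ among subsets of $\Omega$. Since $\Omega$ is $C^2$, we have $P(G\cap\Omega)\le P(G)+C|G\setminus\Omega|$. So $\{f>c\}$ is admissible, with $\Lambda$ depending only on its measure, $\|p\|_\infty$ and $\Omega$.

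We use the following standard facts \cite{Br,ACM}. The right derivative $-p(t)$ of $u$ exists for all $t>0$, and $p(t)\in\partial J(u(t))$. The norm $\|p(t)\|_2$ is nonincreasing, and $\frac{d}{dt}J(u)=-\|p\|_2^2$. The flow and the resolvent of $\partial J$ preserve order and are contractions in $L^2$ and $L^\infty$. The implicit Euler scheme converges in $L^2$, uniformly on bounded time intervals, also with variable steps \cite{NSV}. Finally, $\|p(t)\|_\infty\le2\|u(t_0)\|_\infty/(t-t_0)$ for $t>t_0$, by \cite{BC}.

Comparison with the solutions $\pm(k-nt/R)_+\chi_{B_R}$ shows that data supported in a ball $B_R$ remain so, and that $T<\infty$ in case (B). In case (A) the Sobolev inequality gives
\begin{equation}\label{sob}
\frac12\frac{d}{dt}\|u_k\|_2^2=-J(u_k)\le-2\sqrt\pi\,\|u_k\|_2 .
\end{equation}
With $k=0$ we get $T<\infty$ and $\|u(t)\|_2\ge2\sqrt\pi(T-t)$. With $k$ large we get $u(t)\in L^\infty$ for every $t>0$.

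\subsection{The rescaled flow}

Set $s=-\log(T-t)$ and $w(s)=u(t)/(T-t)$, and regard $p$ as a function of $s$. Then
\begin{equation}\label{resc}
\partial_sw=w-p,\qquad p(s)\in\partial J(w(s)),\qquad w(s)=\int_s^\infty\ee^{s-s'}p(s')\,ds' .
\end{equation}
From now on $s$ is large. Thus $p$ and $w$ are bounded in $L^2\cap L^\infty$, and by \eqref{calib}
\begin{equation}\label{wcal}
\Big|\int_Gw(s)\Big|\le P(G)\qquad\text{for all }G\subset\Omega .
\end{equation}
Let $L=\lim\|p(s)\|_2$. From $J(u(t))=\int_t^T\|p\|_2^2$ we get $\int pw=J(w)\ge L^2$, while $\|w\|_2\le\|p\|_2$ by \eqref{resc}. Therefore, as in \cite{BBCN},
\begin{equation}\label{slow}
\|\partial_sw\|_2^2=\|w-p\|_2^2\le2\|p\|_2^2-2L^2\xrightarrow[s\to\infty]{}0 .
\end{equation}
For $c>0$, \eqref{calib} and \eqref{wcal} give
\begin{equation}\label{mono}
\frac{d}{ds}\int(w-c)_+=\int_{\{w>c\}}w-P(\{w>c\})\le0 .
\end{equation}
So $\int(w(s)-c)_+$ decreases to a convex function $V(c)$. Let $-\mu$ be the right derivative of $V$. We call a level $c$ \emph{regular} if $\mu$ is continuous at $c$, and \emph{generic} if $\mu$ has a finite derivative at $c$. Almost every level is generic. By convexity, $|\{w(s)>c\}|\to\mu(c)$ at regular levels.

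\begin{lemma}[Reduction to level sets]\label{reduction}
Suppose that, for a.e.\ $c>0$, the characteristic functions of $\{w(s)>c\}$ and $\{w(s)<-c\}$ converge in $L^1$ as $s\to\infty$. Then $w(s)$ converges in $L^q$, $2<q<\infty$, to a solution $W\in L^2\cap L^\infty$ of \eqref{eig}. If $u_0$ has bounded support, the convergence holds for $1\le q<\infty$.
\end{lemma}

\begin{proof}
By the layer-cake formula and dominated convergence, $w_\eps=\sign(w)(|w|-\eps)_+$ converges in $L^1$ for each $\eps>0$, hence in all $L^q$ with $q<\infty$. Since $\|w-w_\eps\|_q^q\le C\eps^{q-2}$ for $q>2$, the convergence follows. By \eqref{slow}, $p(s)\rightharpoonup W$ in $L^2$, so $\int Wg\le J(g)$ for all $g$. Also $J(W_\eps)\le\lim\int pw_\eps=\int WW_\eps$, and letting $\eps\to0$ gives $J(W)\le\int W^2$.
\end{proof}

\subsection{Following a level set in time}\label{follow}

Let $n\le7$ and fix a regular level $\bar c>0$. By regularity and \eqref{slow}, the measure of $\{w(s)>c\}\triangle\{w(s')>c'\}$ is as small as we like when $c,c'$ lie in a short closed interval $I$ centred at $\bar c$, $s$ is large and $|s-s'|\le3$. All these sets are admissible.

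In case (B) we put $E_c(s)=\{w(s)>c\}$.

In case (A), (R1) and (R2) let us label the boundary curves of $\{w(s)>c\}$ consistently for all $c\in I$ and all large $s$. We fix one label, and call $E_c(s)\subset\Omega$ the Jordan domain enclosed by that curve. If $\{w>c\}$ lies on the outer side of the curve, we change the signs of $u$ and of the levels. Then $I\subset(-\infty,0)$; we reflect $\mu$ and the notions of regular and generic level accordingly.

In all cases the following hold for $c,c'\in I$ and $|s-s'|\le3$.
\begin{itemize}
\item[(E1)] $\int_{E_c(s)}p(s)=P(E_c(s))$.
\item[(E2)] $w(s)\ge c$ a.e.\ on $E_c(s)\setminus E_{c'}(s')$, and $w(s)\le c$ a.e.\ on $E_{c'}(s')\setminus E_c(s)$.
\item[(E3)] If $c$ is regular, the $C^1$ distance of $\partial E_c(s)$ and $\partial E_{c'}(s')$ tends to $0$ as $s\to\infty$ and $c'\to c$.
\end{itemize}
Only (E1) in case (A) needs a comment. The characteristic function of $\{w>c\}$ is a signed sum of those of the Jordan domains, and its perimeter is the sum of their perimeters. So the equality in \eqref{calib} forces equality for each domain. By (E2), if $a<b$ then $E_b(s)\subset E_a(s)$, and $a\le w(s)\le b$ on the difference.

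We split $\F_c(E_c(s))=U(c,s)+D(c,s)$, where
\[
U(c,s)=\int_{E_c(s)}(w(s)-c),\qquad D(c,s)=P(E_c(s))-\int_{E_c(s)}w(s)\ge0 .
\]

\begin{lemma}[Dissipation at one level]\label{diss}
\begin{itemize}
\item[(i)] $U(\cdot,s)$ is convex on $I$, and $-|E_c(s)|$ is a subgradient at $c$.
\item[(ii)] $\partial_sU=-D$ for a.e.\ $s$. Moreover $\int^\infty D(c,s)\,ds<\infty$, and $D(c,s)\to0$ as $s\to\infty$.
\item[(iii)] Let $s\le s'\le s+2$, $E=E_c(s)$ and $E'=E_c(s')$. Then
\begin{equation}\label{symdiff}
\int_{E\triangle E'}|w(s')-c|\le8D(c,s),
\end{equation}
and every $G$ with $E\cap E'\subset G\subset E\cup E'$ satisfies
\begin{equation}\label{between}
\F_c(G)\ge\max\{\F_c(E),\F_c(E')\}-8D(c,s)-D(c,s').
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
By (E2), $U(c',s')\ge\int_{E_c(s)}(w(s')-c')$, with equality at $(c',s')=(c,s)$. This proves (i). It also shows that $U$ is Lipschitz in $s$, with $\partial_sU=\int_{E_c(s)}(w-p)$ a.e. This integral equals $-D$ for every $s$, by (E1). Since $U$ is bounded, (ii) follows, using \eqref{slow}.

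For (iii), the function $\varphi(\sigma)=P(E)-\int_Ew(\sigma)$ satisfies $\varphi'=\int_E(p-w)\le\varphi$. Hence $\varphi(s')\le8D(c,s)$, that is,
\[
\int_E(w(s')-c)\ge\F_c(E)-8D(c,s).
\]
Subtracting this from $U(c,s')\le U(c,s)\le\F_c(E)$ gives \eqref{symdiff}. By \eqref{wcal} and (E2) we have $\F_c(G)\ge\int_G(w(s')-c)\ge\int_E(w(s')-c)$. Since $\F_c(E')\le\F_c(E)+D(c,s')$, we obtain \eqref{between}.
\end{proof}

\subsection{The region swept by a level set}

Let $c\in I$ be regular. Take finite intervals of integers $N_k$ with $\min N_k\to\infty$, and points $x_k$, such that the sets in the families $\{E_c(j)-x_k:j\in N_k\}$ stay in a bounded region. Along a subsequence these families converge, in the Hausdorff sense associated with the metric $d$, to a compact family $K$. We call $K$ a \emph{cluster} at level $c$. A \emph{subcluster} is obtained by taking subintervals of $N_k$ along a further subsequence.

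By (E3), $d(E_c(j),E_c(j+1))\to0$. Stopping at the first exit from a small $d$-ball, we obtain two facts.
\begin{itemize}
\item[(C1)] If $E_c(s)$ does not converge as $s\to\infty$, every limit of $E_c(s_k)-x_k$ with $s_k\to\infty$ belongs to clusters of arbitrarily small positive diameter.
\item[(C2)] Every element of a cluster of positive diameter belongs to subclusters of arbitrarily small positive diameter.
\end{itemize}
If $K$ has small diameter, its elements are subgraphs of $C^1$-close functions in common charts. Its \emph{envelopes} $\bigcup_{E\in K}E$ and $\bigcap_{E\in K}E$ then have Lipschitz boundaries.

For $a\le b$, we say that two Lipschitz sets $G\supset H$ form an \emph{$(a,b)$-pair} if
\[
\kappa\le b\ \text{ on }\partial G\setminus\partial H,\qquad\kappa\ge a\ \text{ on }\partial H\setminus\partial G .
\]

\begin{lemma}[Two sources of pairs]\label{pairs}
\begin{itemize}
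\item[(i)] The envelopes of a cluster of small diameter at level $c$ form a $(c,c)$-pair.
\item[(ii)] Let $a<b$ be regular, $s_k\to\infty$, $E_a(s_k)-x_k\to G$ and $E_b(s_k)-x_k\to H$. Then $G,H$ form an $(a,b)$-pair, and $|G\setminus H|\le|\mu(a)-\mu(b)|$.
\end{itemize}
\end{lemma}

\begin{proof}
We omit the translations from the notation.

(i) Choose $\sigma_j\in[j,j+1]$ with $\sum_jD(c,\sigma_j)<\infty$, and put $E_j=E_c(\sigma_j)$. By (E3) these sets define the same cluster $K$. If $G'\supset E_j$ and $j'=j\pm1$, then \eqref{between} applies to $G'\cap E_{j'}$. With \eqref{submod} it gives
\[
\F_c(G'\cup E_{j'})\le\F_c(G')+8D(c,\sigma_j)+8D(c,\sigma_{j'}).
\]
This can be iterated both forwards and backwards in time.

Let $G$ be the outer envelope, $E\in K$ and $E\subset G'\subset G$. Choose $j_k\in N_k$ with $E_{j_k}\to E$. Then
\[
\F_c\Big(G'\cup\bigcup_{j\in N_k}E_j\Big)\le\F_c(G'\cup E_{j_k})+o(1)\le\F_c(G')+\F_c(E_{j_k})-\F_c(G'\cap E_{j_k})+o(1).
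\]
Here $\F_c(E_{j_k})\to\F_c(E)$, and $G'\cap E_{j_k}\to E$ in $L^1$. By lower semicontinuity, $\F_c(G)\le\F_c(G')$. Near a point of $\partial G$ that is not on the boundary of the inner envelope, some $E\in K$ lies strictly inside $G$. Small inward variations are therefore allowed, and they give $\kappa\le c$. For the inner envelope, exchange unions and intersections.

(ii) If $E_b(s)\subset G'\subset E_a(s)$, then \eqref{wcal} and (E2) give
\[
\F_b(E_a(s))\le\F_b(G')+D(a,s),\qquad\F_a(E_b(s))\le\F_a(G')+D(b,s).
\]
We pass to the limit, using $D\to0$ and the $C^1$ convergence, and then take one-sided variations. The volume bound holds because $a\le w\le b$ on $E_a\setminus E_b$.
\end{proof}

\section{The 2-dimensional Total Variation Flow}\label{s3}

Throughout this section we are in case (A), with the notation of Subsection \ref{follow}.

\subsection{Only circles can keep moving}

A \emph{$c$-arc} is an open arc of constant signed curvature $c\ne0$.

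\begin{lemma}[Thin pairs]\label{thin}
Let $(G_j,H_j)$ be $(a_j,b_j)$-pairs with $a_j,b_j\to c$. Assume that their boundaries converge as graphs, uniformly together with their slopes, to a $C^{1,1}$ Jordan curve $\gamma$. Put $Z_j=\partial G_j\cap\partial H_j$.
\begin{itemize}
\item[(i)] In a fixed finite family of charts covering $\gamma$, the difference $g_j-h_j$ of the two graphs has Lipschitz constant at most $C\big(d(G_j,H_j)+b_j-a_j\big)$ for large $j$, with $C=C(\gamma)$.
\item[(ii)] If $x\in\gamma$ lies in no $c$-arc of $\gamma$, then $\dist(x,Z_j)\to0$.
\item[(iii)] Let $a_j=b_j$, and let $A$ be a maximal $c$-arc of $\gamma$ which is a half circle. If some points $x_j\in\partial G_j\setminus Z_j$ converge to a point of $A$, then $Z_j$ stays away from each compact subarc of $A$ for large $j$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Work in a chart $|x|\le2\ell$, and let $\omega=\phi(g_j')-\phi(h_j')$, which is comparable to $g_j'-h_j'$. On each component of $\{g_j>h_j\}$, the function $\omega+(b_j-a_j)x$ is nondecreasing. Suppose $\omega(x_0)>8\ell(b_j-a_j)$ at a point $|x_0|\le\ell$ of such a component. Then $\omega\ge\omega(x_0)/2$ to the right of $x_0$. So the component reaches $2\ell$, and $\omega(x_0)\le Cd(G_j,H_j)$. Negative values are treated by moving to the left.

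(ii) Otherwise, along a subsequence, $\kappa[g_j]\le b_j$ and $\kappa[h_j]\ge a_j$ on a fixed neighbourhood of $x$. In the limit $\kappa=c$ there.

(iii) By (ii), the ends of the component of $\partial G_j\setminus Z_j$ through $x_j$ accumulate only in $\overline A$. Suppose that along a subsequence they converge to the ends of a subarc of angle less than $\pi$. Near that subarc both boundaries are graphs over one line, and \eqref{MP} gives $g_j\le h_j$ on the component. This is a contradiction.
\end{proof}

\begin{proposition}[Non-convergent level curves are round]\label{circles}
Let $c\in I$ be generic, and suppose that $E_c(s)$ does not converge as $s\to\infty$. Then $c>0$, and every limit of $E_c(s_k)-x_k$ with $s_k\to\infty$ is a disc of radius $1/c$.
\end{proposition}

\begin{proof}
If not, (C1) gives a cluster $K$ of small positive diameter, no element of which has constant curvature $c$.

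\step{1}{Choice of a curve} For each open disc $Q$ with rational centre and radius, consider the set of $E\in K$ such that $\partial E\cap Q$ is contained in a circle of radius $1/|c|$. This set is closed. By Baire's theorem there is $E\in K$ that lies in the relative boundary of none of these sets. Put $\gamma=\partial E$. If $A'$ is a compact subarc of a $c$-arc of $\gamma$, then every element of $K$ close enough to $E$ is bounded, near $A'$, by a single $c$-arc.

\step{2}{The moving part is a half circle} By (C2) there are subclusters $K_j\ni E$ with $0<d_j=\max_{K_j}d(\cdot,E)\to0$. Choose $E^{(j)}\in K_j$ and $y_j\in\gamma$ with $\dist(y_j,\partial E^{(j)})\ge d_j/C$. We may assume that $y_j\to x$.

Apply Lemma \ref{thin} to the envelopes of $K_j$. By (i) they do not touch in a fixed neighbourhood of $x$. So, by (ii), $x$ lies in a maximal $c$-arc $A$ of $\gamma$. By the choice of $K$, this arc has two distinct ends $\alpha_1,\alpha_2$. By (ii) both are limits of contact points, and so by (i)
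\begin{equation}\label{ends}
\dist(y,\partial E^{(j)})\le Cd_j\big(|y-\alpha_i|+o(1)\big)\qquad\text{for }y\in A,\ i=1,2 .
\end{equation}
By Step 1, near compact subarcs of $A$ the curve $\partial E^{(j)}$ lies on the translate of the circle of $A$ by a vector $v_j\to0$. The left-hand side of \eqref{ends} is then $|v_j\cdot\nu(y)|+o(|v_j|)$. Hence $|v_j|$ is comparable to $d_j$, and along a subsequence $v_j/d_j\to v\ne0$. By \eqref{ends}, $v\cdot\nu(\alpha_1)=v\cdot\nu(\alpha_2)=0$. Thus $A$ is a half circle.

\step{3}{A neighbouring level must move as well} Let $c>0$; for $c<0$ the same argument applies to the complements of the sets, using the levels $c+r_j$. Choose regular levels $a_j=c-r_j$ with $\eta d_j/2\le r_j\le\eta d_j$, where $\eta>0$ is small and fixed. The time intervals defining $K_j$ also define, along a subsequence, a cluster $\tilde K_j$ at level $a_j$.

Every element of either cluster has a partner in the other, obtained along the same times. By Lemma \ref{pairs}(ii), partners form an $(a_j,c)$-pair. The area between them is at most $Cr_j$, because $c$ is generic. If $\delta$ is their distance, Lemma \ref{thin}(i) shows that this area is at least $\delta^2/(C(\delta+r_j))$. So $\delta\le Cr_j$, with $C$ independent of $\eta$.

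For $\eta$ small, the partners of $E$ and $E^{(j)}$ therefore differ at points tending to $x$. Let $\tilde G_j\supset E$ be the outer envelope of $\tilde K_j$. By Lemma \ref{thin}(iii), $\partial\tilde G_j$ has $\kappa\le a_j$ near each compact subarc of $A$ for large $j$. We also apply Lemma \ref{thin}(i)--(ii), first to $E$ and its partner and then to the envelopes of $\tilde K_j$. This gives
\begin{equation}\label{ends2}
\dist(y,\partial\tilde G_j)\le C_\eta r_j\big(|y-\alpha_i|+o(1)\big)\qquad\text{for }y\in A,\ i=1,2 .
\end{equation}

\step{4}{A barrier} Write $A=\{c^{-1}(\cos\theta,\sin\theta):0<\theta<\pi\}$, and put $\varrho_j=1/a_j-1/c$, which is comparable to $r_j$. The circle of radius $1/a_j$ centred at $(0,-2\varrho_j)$ has polar equation
\[
r=c^{-1}+\varrho_j\big(1-2\sin\theta+o(1)\big).
\]
Fix a small $\lambda>0$. By \eqref{ends2}, this circle passes outside $\tilde G_j$ near $\theta=\lambda$ and $\theta=\pi-\lambda$. By \eqref{MP} it stays outside in between. But at $\theta=\pi/2$ it is strictly inside $E\subset\tilde G_j$, a contradiction.
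\end{proof}

\subsection{One step of the time-discretized problem}

Let $k$ vary in a compact subset of $(0,\infty)$, and put $R=1/k$. For a $C^{1,1}$ Jordan domain $E$ with $|\kappa|\le\Lambda$, let
\[
\Gamma_k(E)=\{\xi(x):x\in\partial E\},\qquad\xi(x)=x-R\nu(x),
\]
be the set of centres of its tangent circles of radius $R$. We only consider sets with $\Gamma_k(E)\subset B(0,\eps)$, for a small $\eps$. Then $\partial E$ is a polar graph about any point of $B(0,\eps)$, close in $C^1$ to a circle. For a unit vector $\be$ define
\[
S_k(E,\be)=\max_{\Gamma_k(E)}\psi,\qquad\psi(\xi)=\xi\cdot\be+R-\sqrt{R^2-(\xi\cdot\be^\perp)^2}.
\]
The function $\psi$ is convex. For small $\xi$ and $t$, the inequality $\psi(\xi)\le t$ means $|\xi-(t-R)\be|\le R$. So $S_k$ is a support function in which half-planes are replaced by discs of radius $R$. We also write $\wid_\be\Gamma=\max_{\xi,\xi'\in\Gamma}(\xi-\xi')\cdot\be$.

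\begin{lemma}[Maximum principle for the centres]\label{onestep}
Let $E,E'$ be as above, and suppose that the curvature of $\partial E'$ satisfies
\begin{equation}\label{signs}
\kappa\le k\ \text{ a.e.\ on }\partial E'\setminus\overline E,\qquad\kappa\ge k\ \text{ a.e.\ on }\partial E'\cap E .
\end{equation}
Assume that $S_k(E',\be)>S_k(E,\be)$, and let $\xi^0\in\Gamma_k(E')$ be a maximum point of $\psi$. Then:
\begin{itemize}
\item[(i)] $E'$ either contains $B(\xi^0,R)$ or is contained in it;
\item[(ii)] if $\big||E'|-\pi R^2\big|\le a\le 1$ and $\rho=\diam\Gamma_k(E')$, then
\[
\wid_\be\Gamma_k(E')\le C(\sqrt a+\eps\rho),\qquad\F_k(E')-\pi/k\le C\rho^{3/2}a^{1/2}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $y=(S_k(E',\be)-R)\be$ and $g=R^2-|\xi-y|^2$. Then $g>0$ on $\partial E$, $g\ge0$ on $\partial E'$, and $|\xi^0-y|=R$. Take polar coordinates centred at $\xi^0$, with $y$ at the angle $\pi$. Write $\partial E$ as $r=R+h(\theta)$ and $\partial E'$ as $r=R+H(\theta)$. Since $g=2R(x-y)\cdot\nu-|x-y|^2$, on the two curves $g$ equals $\Phi(\theta,h,h')$ and $\Phi(\theta,H,H')$, where
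\begin{align}
\Phi(\theta,h,q)&=2R\,\frac{(R+h)(R+h+R\cos\theta)+Rq\sin\theta}{\sqrt{(R+h)^2+q^2}}-(R+h)^2-R^2-2R(R+h)\cos\theta\notag\\
&=2R(q\sin\theta-h\cos\theta)+O(h^2+q^2).\label{Phi}
\end{align}
The exact expression gives
\begin{equation}\label{Phi0}
\Phi(\theta,0,q)\le\frac{2R^2q\sin\theta}{\sqrt{R^2+q^2}} .
\end{equation}

\step{1}{The old curve} At $\theta=0$ and $\theta=\pi$, the inequality $\Phi>0$ gives $h(0)<0<h(\pi)$. By \eqref{Phi0}, $h'>0$ at every zero of $h$ in $(0,\pi)$. So there is exactly one such zero, $\theta_+$.

\step{2}{The tangency reaches $0$ or $\pi$} The closed set $Z=\{H=H'=0\}=\{\xi=\xi^0\}$ is nonempty. By symmetry we may assume that it contains some $\theta_0\in[0,\pi]$. Along $\partial E'$, with unit tangent $\mathbf t$, the arclength derivative of $g$ is $-2(1-R\kappa)(x-y)\cdot\mathbf t$. On $Z$ we have $(x-y)\cdot\mathbf t=-R\sin\theta$. So near $Z\cap(0,\pi)$ this derivative has the sign of $1-R\kappa$.

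Suppose $0<\theta_0\le\theta_+$. Then $H>h$ just before $\theta_0$, and by \eqref{signs} $g$ is nondecreasing there. Since $g\ge0=g(\theta_0)$, we get $g\equiv0$ and $\kappa=k$ just before $\theta_0$, so these points belong to $Z$. By continuation, $[0,\theta_0]\subset Z$. In the same way, $\theta_+\le\theta_0<\pi$ gives $[\theta_0,\pi]\subset Z$. Hence $0\in Z$ or $\pi\in Z$.

\step{3}{Proof of (i)} Suppose $0\in Z$. Near $0$ we have $H>h$, hence $\kappa\le k$ and $H\ge0$. Let $[0,\theta_1]\subset[0,\pi]$ be the largest interval on which $H\ge0$, and suppose $\theta_1<\pi$. Then $H(\theta_1)=0$ and $H'(\theta_1)\le0$, so $H'(\theta_1)=0$ by \eqref{Phi0}. Since $\Phi(\theta,0,0)=0$ and $\partial_q\Phi(\theta_1,0,0)>0$, the inequality $\Phi\ge0$ gives $H'\ge-C|H|$ near $\theta_1$. By Gronwall's lemma $H\ge0$ beyond $\theta_1$, a contradiction. The interval $[-\pi,0]$ is symmetric, so $H\ge0$ everywhere.

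If $\pi\in Z$, then $H\le0$ near $\pi$. The same argument, run from $\pi$ towards $0$, gives $H\le0$ everywhere.

\step{4}{Proof of (ii)} By (i), $\int|H|\le Ca$. Since $|H''|\le C$, also $\int H'^2=-\int HH''\le Ca$. Integrating \eqref{Phi} by parts, we get $\int g\,d\theta\le Ca$ on $\partial E'$. As $g$ is nonnegative and Lipschitz, $g\le C\sqrt a$. The values of $g$ at two centres $\xi,\xi'$ differ by $(\xi-\xi')\cdot(\xi+\xi'-2y)$, and $\xi+\xi'-2y=2R\be+O(\eps)$. This proves the bound on the width.

From $g\ge0$ and \eqref{Phi} we also get $\int|H'\sin\theta|\le Ca$. The angular component of $\xi-\xi^0$ is comparable to $H'$, so $|H'|\le C\rho$. Splitting the integral according to whether $|\sin\theta|\le\lambda$ or not, we find
\[
\F_k(E')-\frac\pi k=\int_0^{2\pi}\Big(\sqrt{(R+H)^2+H'^2}-(R+H)-\frac{H^2}{2R}\Big)d\theta\le C\int H'^2\le C\Big(\rho^2\lambda+\frac{\rho a}\lambda\Big).
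\]
It remains to optimize in $\lambda>0$.
\end{proof}

\subsection{Sets that can grow only where they are thin}

We shall use Lemma \ref{onestep} to show that the set of centres advances in a direction only when it is a needle orthogonal to that direction. The next lemma says that such a set cannot travel far, because it gets shorter whenever it turns. Fix a small universal constant $\eps_1>0$, and call $\Gamma$ \emph{$\be$-thin} if $\wid_\be\Gamma<\eps_1\diam\Gamma$.

\begin{lemma}[Confinement]\label{needle}
Let $\Gamma_0,\dots,\Gamma_N\subset\R^2$ be nonempty and compact, and let $\beta_1,\dots,\beta_N\ge0$. Put $\rho_i=\diam\Gamma_i$, $d_{ij}=\diam(\Gamma_i\cup\Gamma_j)$ and $\beta_{ij}=\sum_{i<l\le j}\beta_l$. Suppose that
\begin{equation}\label{hyp}
\max_{\Gamma_j}\xi\cdot\be\le\max_{\Gamma_i}\xi\cdot\be+\eps_1d_{ij}+\beta_{ij}
\end{equation}
whenever $i<j$ and none of $\Gamma_{i+1},\dots,\Gamma_j$ is $\be$-thin. Then $d_{0N}\le C(\rho_0+\beta_{0N})$, with $C$ universal.
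\end{lemma}

\begin{proof}
Call an index $l\ge1$ thin if $\Gamma_l$ is thin in some direction, and fix one such direction $\bn_l$. Then
\begin{equation}\label{sine}
\wid_\be\Gamma_l=\rho_l\big(|\sin\angle(\be,\bn_l)|+O(\eps_1)\big)\qquad\text{for all }\be .
\end{equation}
Angles are taken modulo $\pi$. We form a list of indices, starting with $0$ and the first thin index. A thin index $i$ in the list is followed by the first later thin index whose direction makes an angle greater than $\pi/6$ with $\bn_i$. When there is no further such index, we end the list with $N$.

Let $i<j$ be consecutive in the list. There are two directions, at an angle $\pi/5$ from each other, in which none of $\Gamma_{i+1},\dots,\Gamma_j$ is thin. For $i=0$ this follows at once from \eqref{sine}. For $i\ge1$, place $\bn_i$ at the angle $0$, and reflect so that all $\bn_l$ with $i<l\le j$ have angles in $[-\pi/6,\pi/2]$. Then the angles $-\pi/5$ and $-2\pi/5$ will do. Applying \eqref{hyp} to these directions and their opposites, and absorbing $\eps_1d_{ij}$, we get
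\begin{equation}\label{dij}
\rho_j\le d_{ij}\le C(\rho_i+\beta_{ij}).
\end{equation}
If $i\ge1$ and $j$ is not the last index of the list, the angle of $\bn_j$ lies in $(\pi/6,\pi/2]$. Comparing the widths in the direction $-\pi/5$ gives
\[
\big(\sin\tfrac{3\pi}{10}-C\eps_1\big)\rho_j\le\big(\sin\tfrac\pi5+C\eps_1\big)\rho_i+C\beta_{ij},
\]
hence $\rho_j\le\frac45\rho_i+C\beta_{ij}$. The sum of the $\rho_i$ along the list is thus at most $C(\rho_0+\beta_{0N})$. Summing \eqref{dij} finishes the proof.
\end{proof}

\subsection{Asymptotics of the planar TVF}

\begin{theorem}[Uniqueness of the extinction profile]\label{main}
Let $\Omega$ be $\R^2$ or a bounded simply connected $C^2$ domain in $\R^2$, and let $u_0\in L^2(\Omega)\setminus\{0\}$. Let $u$ be the solution of the TVF, with zero Dirichlet data if $\Omega$ is bounded, and let $T$ be its extinction time. Then there is a solution $W\in L^2\cap L^\infty$ of \eqref{eig} such that
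\begin{equation}\label{conv}
\left\|\frac{u(t)}{T-t}-W\right\|_{L^q(\Omega)}\xrightarrow[t\to T]{}0\qquad\text{for all }2<q<\infty .
\end{equation}
If $u_0$ has bounded support, then \eqref{conv} holds for all $1\le q<\infty$, and $\|W\|_2\ge2\sqrt\pi$.
\end{theorem}

\noindent\textbf{Remarks.} (i) The proof gives more: for a.e.\ $c>0$, the boundaries of $\{\pm u(t)>c(T-t)\}$ converge in $C^1$. Also, by \eqref{slow}, $-\partial_t^+u(t)\to W$ in the same spaces $L^q$.

\noindent(ii) For data with unbounded support we do not claim that $W\ne0$.

\begin{proof}
By Lemma \ref{reduction} and \eqref{sob}, it is enough to show that each Jordan domain $E_{\bar c}(s)$ converges when $\bar c$ is generic. (The argument applies equally to $-u$.) Suppose that one of them does not.

\step{1}{The excess} By (E3), after shrinking $I$, no $E_c(s)$ with $c\in I$ converges. By Proposition \ref{circles}, $I\subset(0,\infty)$, so no change of sign was made in Subsection \ref{follow}. Moreover, for generic $c\in I$ the set $E_c(s)$ is asymptotic to a moving disc of radius $1/c$. Since $D\to0$, we get $U(c,s)\to\pi/c$. The functions $U(\cdot,s)$ are uniformly Lipschitz, so the convergence is uniform on $I$. By Lemma \ref{diss}(ii),
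\[
\X(c,s):=U(c,s)-\pi/c
\]
is nonincreasing in $s$, nonnegative, and tends to zero uniformly on $I$.

Let $m_0<m_1$ be integers. Below, $o(1)$ denotes a quantity that tends to $0$ as $m_0\to\infty$, uniformly in $m_1$. We shall prove that $d(E_{\bar c}(m_0),E_{\bar c}(m_1))=o(1)$. By (E3), this is the desired contradiction.

\step{2}{Backward selection of the levels} Put $c_{m_1}=\bar c$. For $m=m_1-1,\dots,m_0-1$, let $c_m$ maximize
\[
c\mapsto\X(c,m)^{1/6}-|c-c_{m+1}|
\]
on $I$. Set $\vartheta_m=\X(c_m,m)^{1/6}$. Maximality and the monotonicity of $\X$ give, for $m<m_1$,
\begin{equation}\label{ekeland}
|c_m-c_{m+1}|\le\vartheta_m-\vartheta_{m+1},\qquad\X(c,m)\le(\vartheta_m+|c-c_m|)^6\quad\text{for all }c\in I .
\end{equation}
In particular $\vartheta_m=o(1)$ and $c_m=\bar c+o(1)$. For $m_0\le m<m_1$ put
\[
\Delta_m=\vartheta_{m-1}-\vartheta_{m+1}+2^{-m},\qquad a_m=\vartheta_{m-1}^5+\Delta_m .
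\]
Then $\sum_m\Delta_m=o(1)$.

Fix $m$, and write $c=c_{m+1}$ and $a=a_m$. For $s\in[m-1,m+1]$ and $|c'-c|\le4a$, \eqref{ekeland} yields
\begin{equation}\label{flat}
\X(c',s)\le(\vartheta_{m+1}+6a)^6\le\vartheta_{m+1}^6+Ca^2,\qquad\X(c,s)\ge\vartheta_{m+1}^6 .
\end{equation}
The function $\X(c',s)+C(c'-c)^2$ is convex in $c'$. By \eqref{flat}, its subgradients are $O(a)$ for $|c'-c|\le2a$. By Lemma \ref{diss}(i), this means that
\begin{equation}\label{area}
\big||E_{c'}(s)|-\pi/c^2\big|\le Ca\qquad\text{for }|c'-c|\le2a,\quad s\in[m-1,m+1].
\end{equation}
By \eqref{flat} we also have $\int_{m-1}^mD(c,s)\,ds\le Ca^2$. Choose $s^*\in[m-1,m]$ with $D(c,s^*)\le Ca^2$. For $s\in[m,m+1]$, \eqref{symdiff} and \eqref{area} give
\begin{equation}\label{move}
|E_c(s^*)\triangle E_c(s)|\le|E_{c-a}(s)\setminus E_{c+a}(s)|+8D(c,s^*)/a\le Ca .
\end{equation}

\step{3}{Time discretization} Let $1/\tau$ be a large integer, and put $s_i=m_0+i\tau\le m_1$. Run the implicit Euler scheme for $u$ at the times $T-\ee^{-s_i}$, starting from the exact solution. In rescaled variables it reads
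\[
\ee^{-\tau}w^{i+1}+(1-\ee^{-\tau})p^{i+1}=w^i,\qquad p^{i+1}\in\partial J(w^{i+1}),\qquad w^0=w(m_0).
\]
The resolvent is an $L^\infty$ contraction, so $\|p^{i+1}\|_\infty\le\|p^i\|_\infty$, with $p^0=p(m_0)$. Also $\max_i\|w^i-w(s_i)\|_2\to0$ as $\tau\to0$. We always take $\tau$ small in terms of $m_0$ and $m_1$.

Let $c^i$ be the value at $s_i$ of the piecewise linear interpolation of $m\mapsto c_m$. Define $k_0=c^0$ and
\[
\ee^{-\tau}c^{i+1}+(1-\ee^{-\tau})k_{i+1}=c^i .
\]
The indices with $s_i\in[m,m+1]$ form the \emph{block} $m$. In this block $|k_i-c_{m+1}|\le C\Delta_m$, and the total variation of $k_i$ is at most $C\Delta_m$.

The sets $\{w^i>c^i\}$ are admissible. By (R2) each has a boundary curve at $C^1$ distance $o(1)$ from $\partial E_{\bar c}(s_i)$. Let $E^i$ be the domain it encloses. We have
\[
(1-\ee^{-\tau})(p^{i+1}-k_{i+1})=(w^i-c^i)-\ee^{-\tau}(w^{i+1}-c^{i+1}).
\]
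Hence $p^{i+1}\le k_{i+1}$ on $E^{i+1}\setminus E^i$, and $p^{i+1}\ge k_{i+1}$ on $E^i\setminus E^{i+1}$. The set $\{w^{i+1}>c^{i+1}\}$ minimizes $P(G)-\int_Gp^{i+1}$. Varying $\partial E^{i+1}$ towards $\partial E^i$, we see that $E^i,E^{i+1}$ satisfy \eqref{signs} with $k=k_{i+1}$.

Let $i,j$ lie in block $m$, and write again $c=c_{m+1}$ and $a=a_m$. For small $\tau$ we have $E_{c+2a}(s_i)\subset E^i\subset E_{c-2a}(s_i)$, up to sets of measure at most $a^2$. So \eqref{area} and \eqref{move} give
\begin{equation}\label{darea}
\big||E^i|-\pi/k_i^2\big|+|E^i\triangle E^j|\le Ca_m .
\end{equation}
For the same reason, \eqref{wcal} gives $\F_c(E^i)\ge\int_{E^i}(w(s_i)-c)\ge U(c,s_i)-Ca^2$. Between $c$ and $k_i$, the derivative of $k\mapsto\F_k(E^i)-\pi/k$ is $O(a)$. Therefore
\begin{equation}\label{denergy}
\F_{k_i}(E^i)-\pi/k_i\ge\vartheta_{m+1}^6-Ca_m^2 .
\end{equation}

\step{4}{Good and bad blocks} Put $\Gamma_i=\Gamma_{k_i}(E^i)$ and $S^i(\be)=S_{k_i}(E^i,\be)$. By Step 1 and (E3), the union of the $\Gamma_i$ in any one block has diameter $o(1)$. Choose the origin in $\Gamma_0$, and fix $\eps$ much smaller than $\eps_1$. For now we only consider the initial blocks in which all $\Gamma_i$ lie in $B(0,\eps/2)$.

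Replacing $k_i$ by $k_{i+1}$ changes $S^i$ by at most $C|k_{i+1}-k_i|$. So for each $i$ and $\be$, either
\begin{equation}\label{nogrowth}
S^{i+1}(\be)\le S^i(\be)+C|k_{i+1}-k_i|,
\end{equation}
or the conclusions of Lemma \ref{onestep} hold for $E^{i+1}$. We call block $m$ \emph{good} if $\Delta_m\le\vartheta_{m-1}^5$, and \emph{bad} otherwise.

In a good block put $\vartheta=\vartheta_{m-1}>0$. Then $a_m\le2\vartheta^5$, and the right-hand side of \eqref{denergy} is at least $\vartheta^6/C$. If \eqref{nogrowth} fails, Lemma \ref{onestep}(ii) and \eqref{darea} give
\[
\rho:=\diam\Gamma_{i+1}\ge\vartheta^{7/3}/C,\qquad\wid_\be\Gamma_{i+1}\le C(\vartheta^{5/2}+\eps\rho)\le C(\vartheta^{1/6}+\eps)\rho .
\]
Thus $\Gamma_{i+1}$ is $\be$-thin.

In a bad block $a_m\le2\Delta_m$. Let $i$ and $j$ be its first and last indices. We claim that
\begin{equation}\label{bad}
S^j(\be)\le S^i(\be)+C\Delta_m\qquad\text{for all }\be .
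\end{equation}
This is clear if \eqref{nogrowth} holds throughout the block. Otherwise let $l-1\to l$ be the last step at which it fails. Then $S^j(\be)\le S^l(\be)+C\Delta_m$. Let $\xi^0$ be a maximum point for $S^l(\be)$. By Lemma \ref{onestep}(i) and \eqref{darea},
\[
|E^i\triangle B(\xi^0,1/k_l)|\le C\Delta_m .
\]
Write $\partial E^i$ as $r=1/k_l+h(\theta)$ about $\xi^0$. As before, $\int(|h|+h'^2)\le C\Delta_m$. So the barycentre of the curve $\partial E^i$ lies within $C\Delta_m$ of $\xi^0$. Since $\int_{\partial E^i}\nu=0$, this barycentre is an average of points of $\Gamma_i$. By convexity of $\psi$ we get $S^l(\be)\le S^i(\be)+C\Delta_m$, which proves \eqref{bad}.

\step{5}{Conclusion} Delete the interior indices of the bad blocks. On $B(0,\eps)$, the function $\psi(\xi)-\xi\cdot\be$ is $C\eps$-Lipschitz in $\xi$ and Lipschitz in $k$. By Step 4, the remaining sets therefore satisfy \eqref{hyp}, with $\beta=C|k_{i+1}-k_i|$ for a step in a good block and $\beta=C\Delta_m$ for a bad block. These numbers add up to at most $C\sum_m\Delta_m=o(1)$.

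By Lemma \ref{needle}, $\Gamma_i\subset B(0,o(1))$ at the end of each block considered. The next block then lies in $B(0,\eps/2)$ as well, so by induction the estimate holds up to $s_i=m_1$. The first and the last of the curves $\partial E^i$ are thus both at distance $o(1)$ from $\partial B(0,1/\bar c)$. Hence $d(E_{\bar c}(m_0),E_{\bar c}(m_1))=o(1)$.
\end{proof}

\subsection{Absence of rates}\label{rates}

As in dimension one \cite{BF}, the convergence cannot be quantified.

\begin{proposition}[Arbitrarily slow convergence]
Let $\omega$ be a nondecreasing function with $\omega(0^+)=0$. There is a nonnegative, compactly supported solution in $\R^2$ with $T=1$ such that $\|u(t)/(1-t)-W\|_1\ge\omega(1-t)$ for $t$ close to $1$.
\end{proposition}

\begin{proof}
For $R\in[3/2,2]$ and $r=|x|$, let
\[
W_R=2\chi_{\{r<1\}}+\frac2{1+R}\chi_{\{1<r<R\}}+\frac1r\chi_{\{R<r<2\}},\qquad\zeta_R(r)=\frac1r\int_0^rW_R(\sigma)\,\sigma\,d\sigma .
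\]
Then $W_R=\dv(\zeta_R\,x/r)$ and $0\le\zeta_R\le1$, with $\zeta_R=1$ on $\{1\}\cup[R,2]$. For $R'\ge R$, the function $W_{R'}$ is nonincreasing in $r$ and varies only on that set. So $W_R\in\partial J(W_{R'})$. If $R(t)$ increases to $2$ as $t\to1$, it follows that $u(t)=\int_t^1W_{R(t')}\,dt'$ solves the TVF, with profile $W=W_2$. Integrating over $\{1<r<3/2\}$, we find
\[
\Big\|\frac{u(t)}{1-t}-W_2\Big\|_1\ge\frac1C\Big(2-R\Big(\frac{1+t}2\Big)\Big).
\]
The right-hand side tends to zero as slowly as we wish.
\end{proof}

\section{The TVF in higher dimension}\label{s4}

In case (B) the functions $w(s)$ are bounded in $BV\cap L^\infty$ and supported in a fixed ball. They are therefore precompact in $L^q$ for all $q<\infty$.

\begin{theorem}[Profiles in dimension $n\ge3$]\label{high}
Let $u_0\not\equiv0$ be bounded and compactly supported in $\R^n$, $n\ge3$.
\begin{itemize}
\item[(i)] Any two extinction profiles of $u$ are equimeasurable.
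\item[(ii)] Let $n\le7$. Suppose that, for one profile $W$, the functions $c\mapsto|\{\pm W>c\}|$ have zero derivative for a.e.\ $c>0$. (This holds, for instance, if $W$ takes countably many values.) Then $u(t)/(T-t)\to W$ in $L^q$ for all $1\le q<\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{mono}, every profile satisfies $\int(W-c)_+=V(c)$, and hence $|\{W>c\}|=\mu(c)$, for all $c>0$. The same applies to $-u$, which proves (i).

For (ii), by Lemma \ref{reduction} it suffices to show that $E_c(s)=\{w(s)>c\}$ converges when $\mu'(c)=0$. If not, (C1) gives a set $E$ and clusters $K_j\ni E$ whose diameters are positive and tend to zero.

\step{1}{Two standard tools} Choose smooth collar coordinates $(y,z)$ over a smooth compact hypersurface $\Sigma$, in which $E$ is the subgraph of a $C^1$ function and the volume element is $dy\,dz$. The area integrand is smooth, and uniformly convex in the gradient on bounded sets. So, for graphs $g\ge h$ with bounded slopes, with $\eta=g-h$ and $\zeta=(\eta-\lambda)_+$ for $\lambda>0$,
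\begin{equation}\label{ell}
\langle\kappa[g]-\kappa[h],\zeta\rangle\ge\frac1C\int_\Sigma|\nabla\zeta|^2-C(\max\eta)^2|\{\zeta>0\}| .
\end{equation}
We also use the De Giorgi--Stampacchia iteration \cite[Lemme 4.1]{St}, in the following form. Suppose that $F_j:\Sigma\to[0,1]$ are Lipschitz, that $\int F_j\to0$, and that $\int|\nabla(F_j-\lambda)_+|^2\le C|\{F_j>\lambda\}|$ for all $\lambda>0$. Then $\max F_j\to0$.

\step{2}{Neighbouring levels are very close} Take regular levels $a_j<c<b_j$ with $r_j=b_j-a_j\to0$. The time intervals of $K_j$ define clusters at these two levels. Let $g_j\ge h_j$ be any two of their elements obtained along the same times, and put $\eta_j=g_j-h_j$. By Lemma \ref{pairs}(ii), $\kappa[g_j]-\kappa[h_j]\le r_j$ on $\{\eta_j>0\}$. Also $\int\eta_j=o(r_j)$, because $\mu'(c)=0$. By \eqref{ell}, the iteration applies to $F_j=\eta_j/(r_j+\max\eta_j)$. Hence $\max\eta_j=o(r_j)$, uniformly over such pairs.

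Let $d_j>0$ be the maximal difference between the two envelopes of $K_j$. If $r_j/d_j\to\infty$ slowly enough, then $\max\eta_j=o(d_j)$. We fix such a choice.

\step{3}{Conclusion} Now let $g_j$ be the outer envelope at level $a_j$, and $h_j$ the inner envelope at level $b_j$. Put $\eta_j=g_j-h_j$ and $M_j=\max\eta_j$. By Step 2, $M_j=d_j(1+o(1))$, and on $\{\eta_j>M_j/2\}$ the two envelopes are distinct at each of the levels $a_j$ and $b_j$. Lemma \ref{pairs}(i) then gives
\[
\kappa[g_j]-\kappa[h_j]\le a_j-b_j=-r_j\qquad\text{on }\{\eta_j>M_j/2\}.
\]
By \eqref{ell}, the functions $F_j=(\eta_j/M_j-1/2)_+$ satisfy, for all $\lambda>0$,
\[
\int|\nabla(F_j-\lambda)_+|^2+\frac{r_j}{M_j}\int(F_j-\lambda)_+\le C|\{F_j>\lambda\}| .
\]
Since $r_j/M_j\to\infty$, we get $\int F_j\to0$, and so $\max F_j\to0$. But $\max F_j=1/2$, a contradiction.
\end{proof}

\noindent\textbf{Remark.} Section \ref{s3} relies on the fact that planar curves of constant nonzero curvature are arcs of circles. We do not know whether the profile is always unique for $n\ge3$. For $3\le n\le7$, Theorem \ref{high} shows that the limit distribution of any counterexample must have a nontrivial absolutely continuous part.

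\begin{thebibliography}{99}\small

\bibitem{ATW} F. Almgren, J. E. Taylor, L. Wang, \emph{Curvature-driven flows: a variational approach}, SIAM J. Control Optim. 31 (1993), 387--438.

\bibitem{ACC} F. Alter, V. Caselles, A. Chambolle, \emph{Evolution of characteristic functions of convex sets in the plane by the minimizing total variation flow}, Interfaces Free Bound. 7 (2005), 29--53.

\bibitem{ACDM} F. Andreu, V. Caselles, J. I. D\'iaz, J. M. Maz\'on, \emph{Some qualitative properties for the total variation flow}, J. Funct. Anal. 188 (2002), 516--547.

\bibitem{ACM} F. Andreu, V. Caselles, J. M. Maz\'on, \emph{Parabolic quasilinear equations minimizing linear growth functionals}, Progress in Mathematics 223, Birkh\"auser, 2004.

\bibitem{BCN} G. Bellettini, V. Caselles, M. Novaga, \emph{The total variation flow in $\R^N$}, J. Differential Equations 184 (2002), 475--525.

\bibitem{BCN2} G. Bellettini, V. Caselles, M. Novaga, \emph{Explicit solutions of the eigenvalue problem $-\dv(Du/|Du|)=u$ in $\R^2$}, SIAM J. Math. Anal. 36 (2005), 1095--1129.

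\bibitem{BC} Ph. B\'enilan, M. G. Crandall, \emph{Regularizing effects of homogeneous evolution equations}, in Contributions to Analysis and Geometry, Johns Hopkins Univ. Press, 1981, 23--39.

\bibitem{BF} M. Bonforte, A. Figalli, \emph{Total variation flow and sign fast diffusion in one dimension}, J. Differential Equations 252 (2012), 4455--4480.

\bibitem{Br} H. Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.

\bibitem{BB} L. Bungert, M. Burger, \emph{Asymptotic profiles of nonlinear homogeneous evolution equations of gradient flow type}, J. Evol. Equ. 20 (2020); arXiv:1906.09856.

\bibitem{BBCN} L. Bungert, M. Burger, A. Chambolle, M. Novaga, \emph{Nonlinear spectral decompositions by gradient flows of one-homogeneous functionals}, Anal. PDE 14 (2021); arXiv:1901.06979.

\bibitem{Ch} A. Chambolle, \emph{An algorithm for mean curvature motion}, Interfaces Free Bound. 6 (2004), 195--218.

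\bibitem{CDPP} A. Chambolle, V. Duval, G. Peyr\'e, C. Poon, \emph{Geometric properties of solutions to the total variation denoising problem}, Inverse Problems 33 (2017); arXiv:1602.00087.

\bibitem{Ek} I. Ekeland, \emph{On the variational principle}, J. Math. Anal. Appl. 47 (1974), 324--353.

\bibitem{GKL} Y. Giga, H. Kuroda, M. {\L}asica, \emph{A few topics on total variation flows}, arXiv:2401.17179.

\bibitem{Mag} F. Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge Univ. Press, 2012.

\bibitem{Mat} H. Matano, \emph{Convergence of solutions of one-dimensional semilinear parabolic equations}, J. Math. Kyoto Univ. 18 (1978), 221--227.

\bibitem{NSV} R. H. Nochetto, G. Savar\'e, C. Verdi, \emph{A posteriori error estimates for variable time-step discretizations of nonlinear evolution equations}, Comm. Pure Appl. Math. 53 (2000), 525--589.

\bibitem{St} G. Stampacchia, \emph{Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus}, Ann. Inst. Fourier 15 (1965), 189--258.

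\bibitem{Ta} I. Tamanini, \emph{Boundaries of Caccioppoli sets with H\"older-continuous normal vector}, J. Reine Angew. Math. 334 (1982), 27--39.

\bibitem{Ze} T. I. Zelenyak, \emph{Stabilization of solutions of boundary value problems for a second order parabolic equation with one space variable}, Differential Equations 4 (1968), 17--22.

\end{thebibliography}
\end{document}
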